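# Minimax rates for the high-dimensional Cox model at every signal strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax $L_2$ rate of the sparse additive Cox model. For $s$ components of smoothness $\alpha$ among $p$ covariates, the squared rate is $s\,n^{-2\alpha/(2\alpha+1)}+s\log(ep/s)/n$, as in Gaussian regression. This holds whenever the rate is below a constant. We assume no bound on the total log hazard ratio and no eigenvalue condition on the partial likelihood. We also prove an oracle inequality whose constants do not depend on the signal strength. For the linear model, we find the order of the restricted eigenvalue and show that the Cox Lasso needs only $n\gtrsim s\log(ep/s)$ observations when the predictor has bounded variance.

## 1. Introduction

We observe $n$ independent copies of $(X,Z,\delta)$, where $Z=\min(T,T^c)$ and $\delta=1\{T\le T^c\}$. The failure time $T$ and the censoring time $T^c$ are independent given $X$, and
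$$P(T>t\mid X)=\exp\{-\Lambda(t)e^{g(X)}\}.$$
The baseline $\Lambda$ is unknown, continuous and nondecreasing, with $\Lambda(0)=0$ and $\Lambda(\infty)=\infty$. The negative log partial likelihood is the convex function
$$\ell(f)=\frac1n\sum_{i}\delta_i\Big\{\log\sum_{i':Z_{i'}\ge Z_i}e^{f(X_{i'})}-f(X_i)\Big\}.$$

### Previous results

Bradic and Song (2015) asked whether a high-dimensional $g$ can be estimated as well as a regression function, particularly when its effects are unbounded. Their oracle inequalities use a penalty level proportional to $e^{\|\beta^*\|_1}$, where $\beta^*$ is the oracle coefficient vector. They also assume a restricted eigenvalue condition on the Hessian of $\ell$. They left open when that condition holds and what the minimax rate is.

The strongest other results I know of are these.

- For linear $g$ and bounded covariates, Huang, Sun, Ying, Yu and Zhang (2013) obtain the rate $s\log p/n$ for the Lasso. They allow unbounded hazard ratios, but need $n\gtrsim s^2\log p$ and an eigenvalue bound for a truncated information matrix. Yu, Bradic and Samworth (2021) use conditions of the same kind.
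- Kong and Nan (2014) prove oracle inequalities with constants exponential in a bound on $\|f\|_\infty$.
- Lv, Jiang, Zhou, Huang and Lin (2018) treat the additive group Lasso under compatibility conditions on the Hessian.
- For fixed dimension and bounded $g$, rates were obtained by Huang (1999), and minimax rates up to logarithms by Zhong, Mueller and Wang (2022).

For Gaussian sparse additive regression, the minimax rate is due to Raskutti, Wainwright and Yu (2012).

The eigenvalue assumptions hide a real obstruction. By (3) below, the expected Hessian of $\ell$ in the direction $g$ is at most $2$, however large $g$ is. A constant restricted eigenvalue is therefore impossible when $\operatorname{Var}g(X)\to\infty$. This is the typical situation when a growing number of covariates have effects of fixed size.

### New results

The positive constants $c,C$ depend only on the fixed parameters $L,\gamma,\alpha,k$ appearing in the statements.

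**Theorem 1 (minimax rate).** Fix $\alpha>0$, $L\ge2$ and $\gamma\in(0,1)$. For $1\le s\le p$, let $\mathcal P$ consist of all Cox models in which:

- $X$ has a density on $[0,1]^p$ with values in $[1/L,L]$;
- $g(x)=\sum_{j\in S}g_j(x_j)$, with $|S|\le s$, $\int g_j=0$ and Hölder norms $\|g_j\|_{C^\alpha}\le L$;
- $T^c$ is independent of $(X,T)$, and $P(\delta=1)\ge1/L$.

Put
$$\varepsilon_n^2=s\,n^{-2\alpha/(2\alpha+1)}+\frac{s\log(ep/s)}n .$$
If $\varepsilon_n\le c$, then
$$\inf_{\tilde g}\sup_{\mathcal P}P(\|\tilde g-g\|_{L_2}\ge c\varepsilon_n)\ge\tfrac12 .$$
Moreover, an estimator $\hat g$ obtained by solving $O(n^2)$ convex programs satisfies
$$\sup_{\mathcal P}P(\|\hat g-g\|_{L_2}> C\varepsilon_n)\le\gamma .$$

In this class, hazard ratios can be exponentially large in $s$, and $\operatorname{Var}g(X)$ can be of order $s$.

The next theorem concerns the usual estimators and allows covariate-dependent censoring. Put $\lambda_0^2=\{d+\log(ep/s)\}/n$, and consider two settings.

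**(A) Approximately additive model.** There is a product probability measure $\nu$ with $1/L\le dP_X/d\nu\le L$, and $\|\cdot\|$ is the norm of $L_2(\nu)$. We have $g=g^\circ+u$ with $g^\circ=\sum_{j\le p}g_j(x_j)$. The function $u$ and each $g_j$ are $\nu$-centred and bounded by $L$. No sparsity is assumed. For some $\tau$,
$$P(T^c\ge\tau\mid X)\ge1/L,\qquad P(T\le\tau)\ge1/L.\tag{1}$$
Let $V_j$ be a space of bounded $\nu$-centred functions of $x_j$, of dimension at most $d$. Set
$$\mathcal F=\Big\{\sum_jf_j:\ f_j\in V_j,\ \|f_j\|_\infty\le L\Big\},\qquad |f|_1=\sum_j\big(\|f_j\|+\lambda_0\|f_j\|_\infty\big).$$

**(B) Linear model.** Here $g(x)=\beta\cdot x$ with $\beta$ $s$-sparse, $|\beta|_2^2\le cn$, and $P(\delta=1)\ge1/L$. The vector $X\in\mathbb R^p$, $p\ge2$, is centred, with $\|b\cdot X\|_{\psi_2}\le L|b|_2$ for all $b$. Its orthogonal projections onto planes have densities bounded by $L$. Gaussian designs with eigenvalues bounded above and below are examples. Take $d=1$, let $\mathcal F$ be all linear functions, and let $\|\cdot\|$ and $|\cdot|_1$ be the $\ell_2$ and $\ell_1$ norms of the coefficients.

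Let $\mathcal F_s$ consist of the elements of $\mathcal F$ with at most $s$ nonzero components. In (A), fix any $f^*\in\mathcal F_s$ and put
$$\varepsilon=\sqrt s\,\lambda_0+\|f^*-g^\circ\|+\|u\|.$$
In (B), put $f^*=g^\circ=g$ and $\varepsilon=\sqrt s\,\lambda_0$. In both, let $R=\|g\|$ and define
$$N_h(v)^2=\min_{\theta\in\mathbb R}\{\theta^2+\|v-\theta h\|^2\}=\|v_\perp\|^2+\frac{\|v_\parallel\|^2}{1+\|h\|^2},$$
where $v_\parallel$ is the projection of $v$ onto $h$ and $v_\perp=v-v_\parallel$.

**Theorem 2 (oracle inequalities).** Assume (A) or (B), and $\varepsilon\le c$. Each statement below holds with probability at least $1-\gamma$.

(a) Every $\hat f\in\mathcal F_s$ with $\ell(\hat f)\le\ell(f^*)$, in particular the minimiser of $\ell$ on $\mathcal F_s$, satisfies $N_g(\hat f-g)\le C\varepsilon$. Equivalently,
$$\hat f=(1+\theta)g+w\quad\text{with}\quad\theta^2+\|w\|^2\le C^2\varepsilon^2 .$$

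(b) Let $\lambda=A\lambda_0$ for a sufficiently large constant $A$, on which $c,C$ may depend. If $(1+R)\varepsilon\le c$, then every minimiser $\hat f$ of $\ell(f)+\lambda|f|_1$ on $\mathcal F$ satisfies $\|\hat f-g\|\le C(1+R^2)\varepsilon$.

(c) In (B), if $(1+R)\varepsilon\le c$, then
$$\frac c{1+R^2}\le\inf_{0<|b|_1\le4\sqrt s|b|_2}\frac{b^\top\nabla^2\ell(\beta)\,b}{|b|_2^2}\le\frac C{1+R^2}.$$

By (a), large effects can harm only one scalar, the overall scale of $g$. For bounded $R$, part (b) gives the Cox Lasso the squared rate $s\log(ep/s)/n$ as soon as $n\ge Cs\log(ep/s)$. In (A), the same proof covers the ordinary group Lasso penalty $\sum_j\|f_j\|$ whenever $\lambda_0\|\cdot\|_\infty\le\|\cdot\|$ on each $V_j$.

The scale does eventually carry a cost.

**Theorem 3 (very strong signals).** Consider all linear models with $s$-sparse $\beta$ and $|\beta|_2\le\bar R$, where $\bar R\ge1$. Let $X\sim N(0,\Sigma)$ with eigenvalues in $[1/L,L]$, and let the censoring be as in Theorem 1. For every integer $k\ge1$, the squared minimax $\ell_2$ rate in probability lies between
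$$c\Big\{\frac{s\log(ep/s)}n+\frac{\bar R^2}n\Big\}\quad\text{and}\quad C\Big\{\frac{s\log(ep/s)}n+\frac{\bar R^2}{n^{2k/(2k+1)}}\Big\},$$
provided the last expression in braces is at most $c$.

**Scope.** Covariates are time-independent, whereas Huang et al. and Lv et al. allow time dependence. The estimators use $s$ and the fixed parameters. For unbounded $R$, the sharp $L_2$ rate is proved only for censoring independent of $X$. Theorem 3 leaves a gap of an arbitrarily small power of $n$.

## 2. A comparison principle for the partial likelihood

This section assumes nothing about $X$, $g$ or the censoring beyond the Cox model itself. Write $\psi(x)=e^x-1-x$ and $\rho(x)=\min(x^2,1)$. Then $\psi\ge\rho/3$ and $\rho(x+y)\le2\rho(x)+2\rho(y)$.

Let $T_{(k)}$ be the $k$th observed failure time, and let $i_k$ be the subject who fails then. Put
$$S_0(t)=\sum_i1\{Z_i\ge t\}e^{g(X_i)},\qquad \pi_{ki}=\frac{1\{Z_i\ge T_{(k)}\}e^{g(X_i)}}{S_0(T_{(k)})},\qquad\pi_kv=\sum_i\pi_{ki}v(X_i).$$
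We use the standard fact that $i_k$ has law $\pi_k$, given the covariates, $T_{(k)}$ and the earlier history (Andersen et al. 1993).

Direct calculation gives $n\{\ell(g+v)-\ell(g)\}=D(v)-U(v)$, where
$$D(v)=\sum_k\{\log\pi_ke^v-\pi_kv\}=\sum_k\min_{h\in\mathbb R}\pi_k\psi(v-h),$$
$$U(v)=\sum_k\{v(X_{i_k})-\pi_kv\}=\sum_i\Big(\delta_i-\sum_k\pi_{ki}\Big)v(X_i).$$
The Hessian of $\ell$ at $g$ is $\mathrm{Hess}(v)=n^{-1}\sum_k\min_h\pi_k(v-h)^2$. The conditional law of $i_k$ gives, for every deterministic function $h$,
$$ED(v)\le nE\psi(v(X)),\qquad \tfrac1nEU(v)^2=E\,\mathrm{Hess}(v)\le E[\delta\{v(X)-h(T)\}^2].\tag2$$
The variable $\Lambda(T)e^{g(X)}$ is standard exponential, so its logarithm has second moment less than $2$. Taking $h=-\log\Lambda$ yields
$$\tfrac1nEU(g)^2=E\,\mathrm{Hess}(g)\le2.\tag3$$

**Lemma 4.** On an extension of the probability space there are i.i.d. standard exponentials $E_1,\dots,E_n$, independent of $(X_1,\dots,X_n)$, such that
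$$\delta_i-\sum_k\pi_{ki}=E[1-E_i\mid\text{data}].$$

*Proof.* Take i.i.d. standard exponentials $\omega_k,\omega_i'$ independent of the data, and put $E_i=\sum_k\omega_k\pi_{ki}+(1-\delta_i)\omega_i'$. The conditional mean is as claimed. For $b\in[0,\infty)^n$,
$$E\big[e^{-\sum_i b_iE_i}\mid\text{data}\big]=\prod_i\frac1{1+b_i}\;\prod_k\frac{1+b_{i_k}}{1+\sum_i\pi_{ki}b_i}.$$
The last product has at most $n$ factors, each with conditional mean one given the past. So it has mean one given the covariates. The conditional Laplace transform of $(E_i)$ is therefore $\prod_i(1+b_i)^{-1}$. ∎

Without censoring, this is the classical description of rank scores as conditional expectations. Similar latent exponentials appear in Caron and Doucet (2012).

Let $\xi_i$ be independent standard Laplace variables, independent of the data. For a separable class $\mathcal W$ of functions, put
$$\mathfrak R(\mathcal W)=E\sup_{w\in\mathcal W}\Big|\frac1n\sum_i\xi_iw(X_i)\Big|.$$
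A Laplace variable is a difference of two independent exponentials. Lemma 4 and Jensen's inequality thus give
$$E\sup_{w\in\mathcal W}|U(w)|\le n\,\mathfrak R(\mathcal W).\tag4$$
Since $E|\xi_i|=1$, Jensen's inequality also shows that $\mathfrak R$ dominates the Rademacher complexity.

A **$K$-stratification** consists of disjoint covariate sets $A_1,\dots,A_M$ and times $t_m$ such that $e^{-K}\le\Lambda(t_m)e^{g}\le1$ on $A_m$. Let $p_m=P(X\in A_m,Z\ge t_m)$, and let $P_m$ be the law of $X$ given this event. Define
$$Q(v)=\sum_mp_m\iint\rho\big(v(x)-v(x')\big)\,dP_m(x)\,dP_m(x').$$

**Theorem 5.** Take a $K$-stratification with all $np_m\ge4$. There is an event $\Omega$ with $P(\Omega^c)\le2\sum_m\exp(-e^{-K}np_m/16)$ such that, for all $\mathcal W$ and $r\ge0$,
$$E\Big[1_\Omega\sup_{v}\Big\{\frac{e^{-K}}{96}Q(v)-\ell(g+v)+\ell(g)\Big\}_+\Big]\le3\,\mathfrak R(\mathcal W)+\frac{3r}{\sqrt n}.$$
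The supremum is over $v=\theta g+w$ with $|\theta|\le r$ and $w\in\mathcal W$.

*Proof.* Let $I_m=\{i:X_i\in A_m,\ Z_i\ge t_m\}$, and let $\hat\Lambda(t)=\sum_{T_{(k)}\le t}1/S_0(T_{(k)})$. Define
$$\Omega_0=\{|I_m|\ge np_m/2\ \ \forall m\},\qquad\Omega=\Omega_0\cap\{\hat\Lambda(t_m)\ge\Lambda(t_m)/2\ \ \forall m\}.$$
Chernoff's bound gives $P(\Omega_0^c)\le\sum_me^{-np_m/8}$.

Fix $m$ and put $q=e^{-K}np_m/\{2\Lambda(t_m)\}$. The process
$$\exp\Big\{-q\hat\Lambda(t)+\int_0^tS_0(1-e^{-q/S_0})\,d\Lambda\Big\}$$
is a nonnegative local martingale starting at one. On $\Omega_0$ we have $S_0\ge q$ up to time $t_m$, so the integrand is at least $q(1-1/e)$. If also $\hat\Lambda(t_m)<\Lambda(t_m)/2$, the process exceeds $\exp(e^{-K}np_m/16)$ at $t_m$. Markov's inequality gives the bound on $P(\Omega^c)$.

Let $h_k$ be the minimisers in $D(v)$. Let $c_m$ be their average over $T_{(k)}\le t_m$, with weights proportional to $1/S_0(T_{(k)})$. On $\Omega$, dropping nonnegative terms and applying Jensen's inequality gives
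$$D(v)\ge\sum_m\sum_{i\in I_m}e^{g(X_i)}\sum_{T_{(k)}\le t_m}\frac{\psi(v(X_i)-h_k)}{S_0(T_{(k)})}\ge\frac{e^{-K}}2\sum_m\sum_{i\in I_m}\psi(v(X_i)-c_m).$$
Form $\lfloor np_m/4\rfloor$ disjoint pairs from the first indices of each $I_m$. Put $Q_n(v)=n^{-1}\sum_{\text{pairs}}\rho(v(X_i)-v(X_{i'}))$. Since $\psi(x)+\psi(y)\ge\rho(x-y)/6$, we get on $\Omega$, for all $v$,
$$\min\{D(v)/n,\ \mathrm{Hess}(v)\}\ge e^{-K}Q_n(v)/12.\tag5$$
The argument for the Hessian is the same, with $x^2$ in place of $\psi(x)$.

Now condition on the sets $I_m$, which determine $\Omega_0$. The covariates are then independent, with law $P_m$ for $i\in I_m$. On $\Omega_0$, the conditional mean $\bar Q$ of $Q_n$ is at least $Q/8$. The function $\rho$ is $2$-Lipschitz, and $g$ differs by at most $K$ within each pair. Symmetrisation and contraction (Ledoux and Talagrand 1991, Theorem 4.12) give
$$E\big[1_{\Omega_0}\sup_v|Q_n(v)-\bar Q(v)|\big]\le8\{2\mathfrak R(\mathcal W)+Kr/\sqrt n\}.\tag6$$
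Here the Rademacher averages over the first and second members of the pairs are each bounded by the average over the whole sample. Combine (3)–(6) and use $Ke^{-K}\le1$. ∎

## 3. Variation within strata

We show that $Q$ controls $N_{g^\circ}^2$. For additive functions this needs a weighted Berry–Esseen bound.

**Lemma 6.** Let $(G_j,W_j)$ be independent centred pairs with finite variances and $|G_j|\le B$. Let $G=\sum G_j$ and $W=\sum W_j$ satisfy $EG^2=R^2$, $EW^2=1$ and $EGW=0$. For an interval $J$, let $\Phi_R(J)$ be its $N(0,R^2)$ probability. Then
$$|P(G\in J)-\Phi_R(J)|+|E[W;G\in J]|+|E[W^2;G\in J]-\Phi_R(J)|\le CB/R,$$
with $C$ universal.

*Proof.* We may assume $B=1\le R$. Let $|t|\le1/4$, $\varphi_j=Ee^{itG_j}$ and $\varphi=\prod_j\varphi_j$. The classical estimates (Petrov 1975, Chapter V) are
$$|\varphi_j-1|\le t^2/2,\qquad|\varphi|\le e^{-t^2R^2/3},\qquad|\varphi-e^{-t^2R^2/2}|\le C|t|^3R^2e^{-t^2R^2/3}.$$
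Put $m_j=E[W_je^{itG_j}]/\varphi_j$ and $q_j=E[W_j^2e^{itG_j}]/\varphi_j$. Taylor expansion gives
$$m_j=itEW_jG_j+O(t^2\|W_j\|_2\|G_j\|_2),\qquad q_j=(1+O(|t|))EW_j^2.$$
The linear terms of the $m_j$ sum to zero. Hence $|\sum m_j|\le Ct^2R$. Also $\sum|m_j|^2\le Ct^2$. By independence, for real $a$,
$$E[(a+W)^2e^{itG}]=\varphi\Big\{\Big(a+\sum m_j\Big)^2+\sum q_j-\sum m_j^2\Big\}.$$
So the law of $G$ under the probability measure $(a+W)^2dP/(a^2+1)$ has a characteristic function within
$$C(|t|+t^2R+|t|^3R^2)e^{-t^2R^2/3}$$
of $e^{-t^2R^2/2}$. After division by $|t|$, this bound has integral $O(1/R)$. By Esseen's smoothing inequality, the Kolmogorov distance of that law from $N(0,R^2)$ is $O(1/R)$, uniformly in $a$. Take $a\to\infty$, $a=\pm1$ and $a=0$. ∎

We record two consequences of (A). First, if $v=\sum v_j$ has centred components bounded by $b$ and $\|v\|\le b$, independence under $\nu$ gives
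$$E_\nu v^4\le C_b\|v\|^2,\qquad E_\nu\psi(v)=\prod_jE_\nu e^{v_j}-1\le C_b\|v\|^2.\tag7$$
Second, $1/L\le P(T\le\tau)\le P(g(X)>x)+\Lambda(\tau)e^x$ for every $x$. By Chebyshev's inequality, there is $z=z(L)\ge1$ with
$$\Lambda(\tau)>\exp\{-z\max(\|g^\circ\|,1)\}.\tag8$$

**Lemma 7.** In (A) and (B) there is a $K$-stratification with $K\le C$, $M\le C(1+R)$ and $p_m\ge c/(1+R)$ such that
$$Q(v)\ge cN_{g^\circ}(v)^2\qquad\text{for all }v\in\mathcal F-\mathcal F\text{ with }N_{g^\circ}(v)\le1.$$

*Proof.* In this proof write $R=\|g^\circ\|$, which changes $1+R$ by a bounded factor. Write $N=N_{g^\circ}(v)$. We use
$$Q(v)\ge\sum_m\inf_{c_m}E[\rho(v(X)-c_m);\,X\in A_m,\,Z\ge t_m].\tag9$$

*Setting (B).* Let $R_1=\max(R,1)$, and write $\beta=Rb_1$ with $b_1$ a unit vector. Let $H$ be a large constant. Cover $[-HR_1,HR_1]$ by $M\le3HR_1$ disjoint unit intervals, and stratify according to $Y_1=R_1b_1\cdot X$. Choose $t_m$ with $\Lambda(t_m)=H^{-1}\exp(-\sup_{A_m}g)$.

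If $X\in A_m$, $\delta=1$ and $\Lambda(T)e^{g(X)}>1/H$, then $Z\ge t_m$. Hence $\sum p_m\ge1/L-1/H-C/H^2\ge3/(4L)$. Discard the strata with $p_m<1/(4LM)$. The remaining $p_m$ sum to at least $1/(2L)$.

Write $v(X)=a_1Y_1+a_2Y_2$, where $Y_2=b_2\cdot X$ for a unit vector $b_2\perp b_1$. Then $a_1^2+a_2^2\ge N^2$, and $(Y_1,Y_2)$ has density at most $L/R_1$. The set $\{|v-c_m|\le\eta N\}$ is a strip of width at most $2\eta$ in this plane. Splitting according to whether $|Y_2|\le H$ gives
$$\sum_mP(X\in A_m,\ |v-c_m|\le\eta N)\le M\frac L{R_1}2\eta(2H+1)+\frac C{H^2}\le\frac1{4L}$$
for a small constant $\eta$. By (9), $Q(v)\ge\eta^2N^2/(4L)$.

*Setting (A).* We will choose $t_m\le\tau$, so that $P(Z\ge t_m\mid X)\ge1/(eL)$ on $A_m$. It then suffices to bound $\nu(A_m)$ and $\sum_m\int_{A_m}\rho(v-c_m)\,d\nu$ from below, for arbitrary $c_m$. Let $K_0$ be a large constant.

*Case $R\ge K_0$.* Take $M=\lfloor R/K_0\rfloor$ disjoint intervals $J_m\subset[zR,(z+1)R]$ of length $K_0$. Put $A_m=\{g^\circ\in J_m\}$ and $\Lambda(t_m)=\exp(-\sup J_m-L)$. This is a $(K_0+2L)$-stratification, and $t_m\le\tau$ by (8). On these intervals the $N(0,R^2)$ density is at least $c_1/R$, where $c_1$ does not depend on $K_0$. Lemma 6 gives $\nu(A_m)\ge c_1K_0/(2R)$ for large $K_0$.

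Write $v=\theta g^\circ+W$ with $W\perp g^\circ$. Then $N^2\le\theta^2+\|W\|^2\le2$, and the components of $W$ are bounded by $4L$. On $A_m$ we have $v-c_m=y+W$, where $y=\theta g^\circ-c_m$. Let $y_0$ be the value of $y$ at the midpoint of $J_m$, and put $Y=|y_0|+|\theta|K_0$.

On one outer quarter of $J_m$ we have $|y|\ge Y/4$. Also, $y1_{J_m}$ is a signed mixture of indicators of intervals, with total weight at most $2Y$. Lemma 6 therefore gives
$$R\!\int_{A_m}\!y^2\,d\nu\ge\frac{Y^2}{16}\Big(\frac{c_1K_0}4-C\Big),\quad R\!\int_{A_m}\!W^2\,d\nu\ge\|W\|^2(c_1K_0-C),\quad R\Big|\int_{A_m}\!yW\,d\nu\Big|\le CY\|W\|.$$
Fix $K_0$ large enough to absorb the error terms. Then
$$\int_{A_m}(y+W)^2\,d\nu\ge cN^2/R.\tag{10}$$

It remains to truncate. Let $H\ge8K_0$. If $|y|\le H$ throughout $A_m$, then on $A_m$
$$\rho(y+W)\ge(y+W)^2/(4H^2)-W^4/H^4.$$
Otherwise $|y|\ge3H/4$ throughout $A_m$, and $\rho(y+W)\ge1-16W^4/H^4$ there. Sum over $m$, using (10), (7) and $\|W\|\le N\le1$:
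$$\sum_m\int_{A_m}\rho(v-c_m)\,d\nu\ge cN^2/H^2-CN^2/H^4.$$
A large constant $H$ finishes this case.

*Case $R<K_0$.* Use the single stratum $A_1=\{|g^\circ|\le H\}$, with $\Lambda(t_1)=e^{-H-L}$ and $H\ge zK_0$ a large constant. Note that $\|v\|\le1+K_0$. Let $a$ be any real number.

If $|a|>H$, Chebyshev's inequality gives $\int_{A_1}\rho(v-a)\,d\nu\ge1/2$. If $|a|\le H$, then
$$4H^2\rho(v-a)1_{A_1}\ge(v-a)^2\big[1-\{v^2+(g^\circ)^2\}/H^2\big].$$
Independence gives $E_\nu[v^2(g^\circ)^2]\le(3R^2+L^2)\|v\|^2$. Together with (7), this shows that the right side has integral at least $(\|v\|^2+a^2)(1-C/H^2)\ge N^2/2$. ∎

## 4. Proof of Theorem 2

We localise by convexity, as in van de Geer (2008). In linear regression, the factor $\log(ep/s)$ for the Lasso was obtained by Bellec, Lecué and Tsybakov (2018).

Let $\mathcal W(r,a)$ be the set of $w$ in the span of $\mathcal F$ with $\|w\|\le r$ and $|w|_1\le a$. In (A), also require $\max_j\|w_j\|_\infty\le3L$.

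**Lemma 8.** If $r\ge\varepsilon$, then $\mathfrak R(\mathcal W(r,a))\le C(\lambda_0a+\varepsilon r)$.

*Proof.* In (A), let $Y_j$ be the supremum of $|n^{-1}\sum_i\xi_iw(X_i)|$ over $w\in V_j$ with $|w|_1\le1$. For such $w$ and $q\ge2$, we have $E|\xi w(X)|^q\le q!\,L\lambda_0^{2-q}$. Apply Bernstein's inequality on a $1/2$-net with at most $5^d$ points. For $y\ge1$, this gives
$$P(Y_j>C\lambda_0y)\le e^{-yn\lambda_0^2}\le(s/p)e^{-y}.\tag{11}$$
Hence $Y_j'=(Y_j-C\lambda_0)_+$ satisfies $E\sum Y_j'\le Cs\lambda_0$ and $E\sum Y_j'^2\le Cs\lambda_0^2$. On $\mathcal W(r,a)$,
$$\Big|\frac1n\sum_i\xi_iw(X_i)\Big|\le C\lambda_0a+r\Big(\sum_jY_j'^2\Big)^{1/2}+3L\lambda_0\sum_jY_j'.$$
Take expectations.

In (B), condition on $\xi$ and put $\sigma^2=n^{-1}\sum\xi_i^2$. Sub-Gaussianity gives (11) for $Y_j/\sigma$. The same argument applies without the last term, and $E\sigma\le\sqrt2$. ∎

**A uniform lower bound.** Write $N_*=N_{f^*}$ and $\chi=f^*-g$. The definition of $N_h$ gives $N_h\le(1+\|h-h'\|)N_{h'}$. So $N_*$, $N_g$ and $N_{g^\circ}$ agree within a factor of $2$.

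Use the stratification of Lemma 7. Then $P(\Omega^c)\le C(1+R)^2/n$, which is small. In (B) this is assumed. In (A) it follows from $R\le L\sqrt s+\varepsilon$ and $s\le\varepsilon^2n$.

Fix $r\in[\varepsilon,1/2]$ and $a>0$. For $\Delta\in\mathcal F-f^*$, write $\Delta=\theta f^*+w$ with $\theta^2+\|w\|^2=N_*(\Delta)^2$. We claim that, with probability at least $1-\gamma$,
$$\ell(f^*+\Delta)-\ell(f^*)\ge c_0N_*(\Delta)^2-C_0(\lambda_0a+\varepsilon r)\tag{12}$$
for all such $\Delta$ with $N_*(\Delta)\le r$ and $|w|_1\le a$.

For these $\Delta$ we have $w\in\mathcal W(r,a)$ and
$$f^*+\Delta=g+\theta g+\{w+(1+\theta)\chi\}.$$
By Lemma 8, the functions in braces have complexity at most $C(\lambda_0a+\varepsilon r)$. By Lemma 7,
$$Q(\Delta+\chi)\ge Q(\Delta)/2-Q(\chi)\ge cN_*(\Delta)^2-C\varepsilon^2.$$
By convexity and (7),
$$E\psi(\chi)\le\tfrac12E\psi(2f^*-2g^\circ)+\tfrac12E\psi(-2u)\le C\varepsilon^2.$$
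Thus (2) gives $E|\ell(f^*)-\ell(g)|\le C\varepsilon^2$. In (B), $\chi=0$ and this term is absent. Theorem 5 and Markov's inequality now prove (12).

**Part (a).** Suppose $N_*(\hat f-f^*)>r$. Choose $\Delta=t(\hat f-f^*)$, $0<t<1$, with $N_*(\Delta)=r$. The corresponding $w$ has at most $2s$ components, so $|w|_1\le a:=C\sqrt s\,r$. By convexity, the left side of (12) is at most zero. Hence $c_0r^2\le C\varepsilon r$, which is false when $r$ is a large constant multiple of $\varepsilon$.

**Part (b).** We prove a stronger statement for later use.

> **(b′)** Fix $\kappa\ge1$ with $\kappa\varepsilon\le c$. With probability at least $1-\gamma$, the following holds simultaneously for all convex $\mathcal F'\subset\mathcal F$ containing $f^*$. If $\|\Delta\|\le\kappa\{N_*(\Delta)+\varepsilon\}$ on $\mathcal F'-f^*$, then every minimiser $\hat f$ of $\ell+\lambda|\cdot|_1$ on $\mathcal F'$ satisfies $\|\hat f-f^*\|\le C\kappa^2\varepsilon$.

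Part (b) is the case $\mathcal F'=\mathcal F$ and $\kappa=2+R$.

Let $S$ be the support of $f^*$, and put $\Theta(\Delta)=c_0N_*(\Delta)^2+\lambda|\Delta_{S^c}|_1$. Suppose $\Theta(\hat f-f^*)>c_0r^2$. Choose $\Delta=t(\hat f-f^*)$ with $\Theta(\Delta)=c_0r^2$. Since $w=\Delta$ outside $S$,
$$|w|_1\le a:=C\sqrt s\,r+c_0r^2/\lambda.$$
The hypothesis on $\mathcal F'$ gives $|\Delta_S|_1\le C\kappa\sqrt s\,r$. By convexity of the penalised criterion,
$$\ell(f^*+\Delta)-\ell(f^*)\le\lambda|\Delta_S|_1-\lambda|\Delta_{S^c}|_1.$$
Together with (12), this yields $c_0r^2\le(C_0/A)c_0r^2+CA\kappa\varepsilon r$. For $A\ge2C_0$, this is false when $r$ is a large constant multiple of $\kappa\varepsilon$. Therefore $N_*(\hat f-f^*)\le C\kappa\varepsilon$, and (b′) follows.

**Part (c).** Normalise $v(x)=b\cdot x$ so that $N_g(v)=1$. Then $|b|_2\le1+R$. Also $v=\theta g+w$, with $|\theta|\le1$ and $w\in\mathcal W(1,5\sqrt s(1+R))$. By (5), (6) and Lemmas 7 and 8, with probability at least $1-\gamma/2$ all these $v$ satisfy
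$$\mathrm{Hess}(v)\ge c-C(1+R)\varepsilon.$$
This proves the lower bound. For the upper bound, apply Markov's inequality to (3) with $b=\beta$ if $R\ge1$. If $R<1$, apply it to (2) with a coordinate vector $b$. ∎

## 5. Recovering the scale

Theorem 2(a) leaves an error $\theta g$, whose norm may be of order $R\varepsilon$. To remove it, we cut the range of a pilot estimate into about $R$ strata and estimate the ratio of initial hazards in neighbouring strata. The logarithms of these ratios telescope. The pilot's error then enters only at the two ends of a range of length about $R$.

The use of hazards near time zero to remove unobserved heterogeneity goes back to Elbers and Ridder (1982) and Horowitz (1999).

The censoring assumption of Theorems 1 and 3 implies (1), with $2L$ in place of $L$. Indeed, choose $\tau$ with $P(T\le\tau)=1/(2L)$. Then $P(T^c\ge\tau)\ge P(\delta=1,T>\tau)\ge1/(2L)$. After enlarging $L$, Theorem 1 is thus in setting (A) with $\nu$ Lebesgue measure, and Theorem 3 is in setting (B). In both, (8) holds.

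**Proposition 9.** In the model of Theorem 1 or Theorem 3, let $f\in\mathcal F$ be fixed. Suppose that a number $\varepsilon\le c$ satisfies
$$N_g(f-g)\le\varepsilon,\qquad(1+R)\,n^{-k/(2k+1)}\le\varepsilon.$$
Then an explicit statistic $\hat a$ satisfies $\|\hat af-g\|\le C\varepsilon$ with probability at least $1-\gamma$.

*Proof.* Let $\hat R=\|f\|$, so that $R\le2\hat R+1$ and $\hat R\le2R+1$. Let $K$ be a large constant. If $\hat R\le K$, take $\hat a=1$.

Otherwise write $g=af+w$ with $w$ orthogonal to $f$. Orthogonality is in $L_2(\nu)$ in the additive case and in $L_2(P_X)$ in the Gaussian case. The hypothesis gives $|a-1|+\|w\|\le C\varepsilon$. It suffices to estimate $a$ within $C\varepsilon/\hat R$.

*Step 1: strata.* Put $M=\lfloor\hat R/K\rfloor$. For $0\le m\le M$, let
$$x_m=(6z+2)\hat R+mK,\qquad B_m=\{x_m\le f(X)<x_m+K\}.$$
For every fixed $q$,
$$P(B_m)\ge c/M,\qquad E[w^2\mid B_m]\le C\varepsilon^2,\qquad E[e^{q|w|}\mid B_m]\le C_q.\tag{13}$$
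In the Gaussian case this is immediate, because $w(X)$ is independent of $f(X)$.

In the additive case, the first two bounds follow from Lemma 6. For the third, tilt $\nu$ by $e^{\pm qw}$. The normalising constant is bounded, by (7). The tilted measure is a product whose factors have densities bounded above and below relative to those of $\nu$. Under it, $f$ has variance at least $c_q\hat R^2$. The ordinary Berry–Esseen theorem then bounds the tilted mass of $B_m$ by $C_q/\hat R$, which proves (13).

Let $\mu_m=E[e^g\mid B_m]$ and $b_m=\log E[e^{f-x_m}\mid B_m]\in[0,K]$. On $B_m$,
$$|e^{g-ax_m}-e^{f-x_m}|\le C(|a-1|+|w|)e^{|w|}.$$
By (13) and the Cauchy–Schwarz inequality,
$$\log\mu_m=ax_m+b_m+O(\varepsilon).\tag{14}$$
In particular, $q_m=\mu_{m+1}/\mu_m$ lies in $[1/C_1,C_1]$ for a constant $C_1$. Also $\mu_m\Lambda(\tau)\ge1$, by (8).

*Step 2: neighbouring hazards.* The cumulative hazard of $T$ given $B_m$ is $\Lambda_m(t)=\Psi_m(\mu_m\Lambda(t))$, where
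$$\Psi_m(y)=-\log E[\exp(-ye^g/\mu_m)\mid B_m].$$
We have $\Psi_m(0)=0$ and $\Psi_m'(0)=1$. By (13), the derivatives of $\Psi_m$ up to order $k+1$ are bounded on bounded intervals, uniformly in $m$. Thus, for a small constant $c_2$, the function
$$\Gamma_m(y)=\Psi_{m+1}\big(q_m\Psi_m^{-1}(y)\big)$$
has bounded derivatives up to order $k+1$ on $[0,c_2]$. It satisfies $\Gamma_m(0)=0$ and $\Gamma_m'(0)=q_m$. Moreover, $\Lambda_{m+1}(t)=\Gamma_m(\Lambda_m(t))$ whenever $\Lambda_m(t)\le c_2$, and $\Lambda_m(\tau)\ge c_2$.

*Step 3: estimating $q_m$.* With probability at least $1-CM^2/n\ge1-C\varepsilon^2$, every stratum contains at least $n_0=cn/M$ subjects. Condition on stratum memberships with this property. Since $T^c$ is independent of $(X,T)$, the strata are independent randomly censored samples. Let $\hat\Lambda_m$ be their Nelson–Aalen estimators.

Put $h=n^{-1/(2k+1)}$ and $\eta=1/(n_0h)$. The hypothesis gives
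$$Mh^k\le C\varepsilon,\qquad M\eta\le C\varepsilon^2.\tag{15}$$
For $1\le l\le k$, let $\sigma_l$ be the first time at which $\hat\Lambda_m\ge lh$. Choose weights $\omega_l$ with $\sum_l\omega_ll^j=1\{j=1\}$ for $1\le j\le k$. Define
$$\tilde q_m=h^{-1}\sum_l\omega_l\hat\Lambda_{m+1}(\sigma_l),$$
with $\tilde q_m=1$ if $\sigma_k=\infty$. Let $\hat q_m$ be the projection of $\tilde q_m$ onto $[1/(2C_1),2C_1]$. We claim that
$$|E\log(\hat q_m/q_m)|\le C(h^k+\eta),\qquad E\log^2(\hat q_m/q_m)\le C(h^{2k}+\eta).\tag{16}$$

Choose $t^*<\tau$ with $\Lambda_m(t^*)=(k+1)h$. Each subject in strata $m$ and $m+1$ has $Z>t^*$ with probability at least $2c_3$, for a constant $c_3>0$. Let $\sigma$ be the minimum of $t^*$ and the first time $t$ at which either stratum has fewer than $c_3n_0$ subjects with $Z>t$. Chebyshev's inequality gives $P(\sigma<t^*)\le C/n_0$.

Stopped at $\sigma$, the processes $\hat\Lambda_m-\Lambda_m$ and $\hat\Lambda_{m+1}-\Lambda_{m+1}$ are martingales. Their jumps are at most $C/n_0$, and their predictable variations are at most $Ch/n_0=Ch^2\eta$. Let $\zeta_l,\zeta_l'$ be their values at $\min(\sigma_l,\sigma)$. These have mean zero and variance at most $Ch^2\eta$.

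Let $\mathcal G=\{\sigma_k\le\sigma=t^*\}$. If $\sigma=t^*<\sigma_k$, the first martingale ends below $-h$. Hence $P(\mathcal G^c)\le C\eta$.

On $\mathcal G$ we have $\Lambda_m(\sigma_l)=lh-\zeta_l+O(1/n_0)$ and $|\zeta_l|\le Ch$. Also $h^{-1}\sum_l\omega_l\Gamma_m(lh)=q_m+O(h^k)$. Taylor expansion of $\Gamma_m$ therefore gives, on $\mathcal G$,
$$\tilde q_m-q_m=\Xi+O\Big(h^k+\eta+\sum_l\zeta_l^2/h\Big),\qquad\Xi=h^{-1}\sum_l\omega_l\{\zeta_l'-\Gamma_m'(lh)\zeta_l\}.$$
Here $E\Xi=0$ and $E\Xi^2\le C\eta$, so $|E[\Xi;\mathcal G]|=|E[\Xi;\mathcal G^c]|\le C\eta$. Further, $E\zeta_l^2/h\le C\eta$, and $\zeta_l^2/h\le C|\zeta_l|$ on $\mathcal G$. It follows that
$$|E[\tilde q_m-q_m;\mathcal G]|\le C(h^k+\eta),\qquad E[(\tilde q_m-q_m)^2;\mathcal G]\le C(h^{2k}+\eta).$$
Finally, $\log(\hat q_m/q_m)$ is a bounded Lipschitz function of $\tilde q_m$, equal to $(\tilde q_m-q_m)/q_m+O((\tilde q_m-q_m)^2)$. This proves (16).

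*Step 4: telescoping.* The variables $\hat q_m$ and $\hat q_{m'}$ are independent when $|m-m'|\ge2$. By (15) and (16), $\sum_{m<M}\log\hat q_m$ estimates $\log(\mu_M/\mu_0)$ with mean squared error at most
$$CM^2(h^k+\eta)^2+CM(h^{2k}+\eta)\le C\varepsilon^2.$$
The sample versions $\hat b_0,\hat b_M$ of $b_0,b_M$ have mean squared error at most $C/n_0\le C\varepsilon^2$. Put
$$\hat a=\frac1{MK}\Big(\sum_{m<M}\log\hat q_m-\hat b_M+\hat b_0\Big).$$
By (14) and Markov's inequality, $|\hat a-a|\le C\varepsilon/M$ with the required probability. ∎

## 6. Proofs of Theorems 1 and 3

### Upper bound in Theorem 1

Put $m=\lceil n^{1/(2\alpha+1)}\rceil$ and $d=\lceil\alpha\rceil m$. Let $V_j$ be the centred piecewise polynomials of degree less than $\lceil\alpha\rceil$ on $m$ equal cells. Taylor approximation, after enlarging $L$, gives $f^*\in\mathcal F_s$ with $\|f^*-g\|^2\le Csm^{-2\alpha}$. Hence $\varepsilon\asymp\varepsilon_n$.

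Split the sample into three equal parts. This changes only constants, so we continue to write $n$ for each part's size. Each of the finitely many failure probabilities below is taken to be a small fraction of $\gamma$.

*First part: a list of candidates.* Let $y_t=\delta1\{Z\le t\}$, and let $P_n$ denote the sample average. Take $\lambda=A\lambda_0$ with $A$ a large constant. For $t\in\{0,Z_1,\dots,Z_n\}$, let $\hat v_t$ minimise
$$\tfrac12\|v\|^2-P_n(y_tv)+\lambda|v|_1$$
over the span of $\mathcal F$. Next minimise $\ell+\lambda|\cdot|_1$ over $\mathcal F$, and over each nonempty slab
$$\mathcal F_{t,i}=\{f\in\mathcal F:\ i\le\sqrt n\,\langle\hat v_t,f\rangle\le i+1\},\qquad i=0,\dots,n.$$
In each solution, keep the $s$ components of largest norm. This gives $O(n^2)$ candidates in $\mathcal F_s$.

We claim that one candidate is within $C\varepsilon$ of $g$. Keeping the $s$ largest components at most doubles the distance to $f^*$, so it suffices to consider the solutions themselves. If $R$ is at most a large constant, Theorem 2(b) proves the claim.

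Otherwise choose $t_0\le\tau$ with $\Lambda(t_0)=e^{-zR}$. On the sample, $y=y_{t_0}$ agrees with one of the listed $y_t$. Let $\hat v$ be the corresponding minimiser.

We have $E[y\mid X]\le e^{g(X)}$ everywhere, and $E[y\mid X]\ge c$ on $\{g\ge zR\}$. By the Berry–Esseen theorem, the latter set has probability at least $c$. Thus $E[yg(X)]\ge cR-1$. Chebyshev's inequality then gives $P_n(yf^*)\ge cR$ with probability at least $1-C/n$.

Bound (11) also holds, by the same proof, for the suprema of $|(P_n-P)(yv)|$ over $v\in V_j$ with $|v|_1\le1$. Moreover, $\log p\le\log(ep/s)+\log n\le Cn\lambda_0^2$. So, for large $A$ and with the required probability, $|(P_n-P)(yv)|\le\lambda|v|_1$ throughout the span of $\mathcal F$.

Optimality of $\hat v$ in the directions $\hat v$ and $f^*$ gives
$$\|\hat v\|^2=P_n(y\hat v)-\lambda|\hat v|_1\le\sqrt L\,\|\hat v\|,\qquad\langle\hat v,f^*\rangle\ge P_n(yf^*)-\lambda|f^*|_1\ge cR.$$
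The last step uses $\lambda|f^*|_1\le C\varepsilon R$.

Since $0\le\langle\hat v,f^*\rangle\le C\sqrt s\le\sqrt n$, one of the slabs for $\hat v$ contains $f^*$. If $f^*+\Delta$ lies in that slab and $\Delta=\theta f^*+w$, then
$$cR|\theta|\le n^{-1/2}+\sqrt L\,\|w\|.$$
Hence $\|\Delta\|\le C\{N_*(\Delta)+\varepsilon\}$. Statement (b′) applies with a constant $\kappa$ and proves the claim.

*Second part: selection.* Choose the candidate $f$ with the smallest value of $\ell$ on the second part. Condition on the first part, and apply Theorem 2(a) with the good candidate in the role of $f^*$. This gives $N_g(f-g)\le C\varepsilon_n$.

*Third part: scale.* Take $k=\lceil\alpha\rceil$. Since $R\le L\sqrt s$, we have $(1+R)n^{-k/(2k+1)}\le C\varepsilon_n$. By Proposition 9, $\hat g=\hat af$ satisfies $\|\hat g-g\|\le C\varepsilon_n$.

### Upper bound in Theorem 3

Minimise $\ell$ over $\mathcal F_s$ on half of the sample, and apply Theorem 2(a). Then apply Proposition 9 on the other half.

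### Lower bounds

Take no censoring and $\Lambda(t)=t$. The Kullback–Leibler divergence from the sample law under $g$ to that under $g'$ is then $nE\psi(g'-g)$.

For Theorem 1, let $X$ be uniform. By (7), the divergence is at most $Cn\|g-g'\|^2$ on the families below. We use the usual regression packings, as in Raskutti et al. (2012). Fix a nonzero smooth $\phi$ supported in $(0,1)$ with $\int\phi=0$, and a small constant $\eta$.

If $\log(ep/s)\le m$, take the functions
$$\eta\,m^{-\alpha}\sum_{j\le s}\ \sum_{0\le i<m}\omega_{ji}\,\phi(mx_j-i),$$
where $\omega$ ranges over a Varshamov–Gilbert subset of $\{0,1\}^{sm}$.

If $\log(ep/s)>m$, take the functions
$$\eta\sqrt{\log(ep/s)/n}\ \sum_{j\in S}\phi(x_j),$$
where $S$ ranges over at least $\exp\{cs\log(ep/s)\}$ sets of size $s$ with pairwise symmetric differences of size at least $s/2$.

Both families lie in the model and have log-cardinality at least $cn\varepsilon_n^2$. Their pairwise distances lie between $c\eta\varepsilon_n$ and $C\eta\varepsilon_n$. For small $\eta$, Fano's inequality proves the lower bound in Theorem 1.

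For Theorem 3, let $X\sim N(0,I)$, so that $E\psi(b\cdot X)=e^{|b|_2^2/2}-1$. Take a standard packing of $s$-sparse vectors of norm $\eta\sqrt{s\log(ep/s)/n}$, with log-cardinality at least $cs\log(ep/s)$. This gives the first term (Tsybakov 2009, Theorems 2.2 and 2.5).

For the second term, fix a sparse $\beta$ with $|\beta|_2=\bar R/2$, and let $a=1+\eta/\sqrt n$. Compare the model $(\beta,\ \Lambda(t)=t)$ with the model $(a\beta,\ \Lambda(t)=t^a)$. In both, $Te^{\beta\cdot X}$ is independent of $X$. It is standard exponential in the first and Weibull with shape $a$ in the second. The divergence between the sample laws is therefore at most $Cn(a-1)^2=C\eta^2$, whatever $\beta$ is. The two coefficient vectors are $\eta\bar R/(2\sqrt n)$ apart. Le Cam's two-point bound completes the proof. ∎

## References

- Andersen, P. K., Borgan, Ø., Gill, R. D. and Keiding, N. (1993). *Statistical Models Based on Counting Processes.* Springer.
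- Bellec, P., Lecué, G. and Tsybakov, A. (2018). Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46.
- Bradic, J. and Song, R. (2015). Structured estimation for the nonparametric Cox model. *Electron. J. Stat.* 9. Statements cited here refer to arXiv:1207.4510.
- Caron, F. and Doucet, A. (2012). Efficient Bayesian inference for generalized Bradley–Terry models. *J. Comput. Graph. Statist.* 21.
- Elbers, C. and Ridder, G. (1982). True and spurious duration dependence. *Rev. Econ. Stud.* 49.
- Horowitz, J. (1999). Semiparametric estimation of a proportional hazard model with unobserved heterogeneity. *Econometrica* 67.
- Huang, J. (1999). Efficient estimation of the partly linear additive Cox model. *Ann. Statist.* 27.
- Huang, J., Sun, T., Ying, Z., Yu, Y. and Zhang, C.-H. (2013). Oracle inequalities for the lasso in the Cox model. *Ann. Statist.* 41.
- Kong, S. and Nan, B. (2014). Non-asymptotic oracle inequalities for the high-dimensional Cox regression via lasso. *Statist. Sinica* 24.
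- Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.
- Lv, S., Jiang, J., Zhou, F., Huang, J. and Lin, H. (2018). Estimating high-dimensional additive Cox model with time-dependent covariate processes. *Scand. J. Statist.* 45.
- Petrov, V. V. (1975). *Sums of Independent Random Variables.* Springer.
- Raskutti, G., Wainwright, M. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. *J. Mach. Learn. Res.* 13.
- Tsybakov, A. (2009). *Introduction to Nonparametric Estimation.* Springer.
- van de Geer, S. (2008). High-dimensional generalized linear models and the lasso. *Ann. Statist.* 36.
- Yu, Y., Bradic, J. and Samworth, R. (2021). Confidence intervals for high-dimensional Cox models. *Statist. Sinica* 31.
- Zhong, Q., Mueller, J. and Wang, J.-L. (2022). Deep learning for the partially linear Cox model. *Ann. Statist.* 50.
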